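\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}

\title{The Cauchy Integral on Fractional Sobolev Spaces:\\ Duality in Place of Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei and Zinsmeister proved that the Cauchy singular integral $T$ of a chord-arc curve $\Gamma$ is bounded on $H^s(\Gamma)$, $0<s<1$, by interpolating from David's $L^2$ theorem. We obtain their result by applying the Cauchy--Schwarz inequality to the identity
\[
\int_\Gamma Tf\,dg=\frac1{4\pi i}\iint_{\Gamma\times\Gamma}\frac{(f(\zeta)-f(z))(g(\zeta)-g(z))}{(\zeta-z)^2}\,d\zeta\,dz,
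\]
which needs to be checked only on monomials.

We also give short proofs of their two companion theorems: the solution of the Plemelj--Calder\'on problem on quasicircles, and the equivalence of the Douglas and Littlewood--Paley norms under an $A_2$ condition. We use no interpolation, no weighted theory of singular integrals, and no $L^2$ bound for $T$.

\bigskip
\noindent\textbf{Keywords:} Cauchy integral, fractional Sobolev spaces, chord-arc curves, Douglas formula, Schur test

\noindent\textbf{Mathematics Subject Classification 2020:} 42B20, 46E35, 30E20, 31A05
\end{abstract}

\tableofcontents

\section{Introduction}

The jump problem of Sokhotski and Plemelj asks us to write a function $f$ on a bounded Jordan curve $\Gamma$ as the difference of the boundary values of two holomorphic functions, one in the interior domain $\Omega_i$ and one in the exterior domain $\Omega_e$. For rectifiable $\Gamma$ and integrable $f$, put
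\[
F(z)=\frac1{2\pi i}\int_\Gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta\quad(z\notin\Gamma),\qquad
Tf(z)=\frac1{2\pi i}\,\mathrm{P.V.}\!\int_\Gamma\frac{f(\zeta)}{\zeta-z}\,d\zeta\quad(z\in\Gamma),
\]
and let $F_{i,e}=F|_{\Omega_{i,e}}$. Privalov's theorem \cite[Ch.~X, \S3]{Gol} says that, at almost every point of $\Gamma$, the principal value exists if and only if the non-tangential limits of $F_{i,e}$ do, and that then
\begin{equation}\label{plemelj}
F_i|_\Gamma=Tf+\tfrac12f,\qquad F_e|_\Gamma=Tf-\tfrac12f .
\end{equation}
The Plemelj--Calder\'on problem is to decide whether these two functions stay in the same space as $f$. For $L^2$ the answer came from the deep work of Calder\'on \cite{Cal}, Coifman--McIntosh--Meyer \cite{CMM} and David \cite{Dav}. H\"older classes on quasicircles were studied by Zinsmeister \cite{Zin} and Astala \cite{Ast}.

Wei and Zinsmeister \cite{WZ} took up the problem for fractional Sobolev spaces, which carry two natural norms. Let $\rho(z)=d(z,\Gamma)$, let $\sigma$ be arc length, and let $\Omega$ be $\Omega_i$ or $\Omega_e$. The Douglas and Littlewood--Paley norms are given by
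\[
\|f\|_{H^s(\Gamma)}^2=\iint_{\Gamma\times\Gamma}\frac{|f(z)-f(\zeta)|^2}{|z-\zeta|^{1+2s}}\,d\sigma\,d\sigma,
\qquad
\|u\|_{\cH^s(\Omega)}^2=\iint_\Omega|\nabla u|^2\rho^{1-2s}.
\]
The space $H^s(\Gamma)$ consists of the $f\in L^2(\Gamma)$, and $\cH^s(\Omega)$ of the harmonic $u$, for which these are finite. On the unit circle $\T$, with $P$ the Poisson integral, Parseval's formula gives
\begin{equation}\label{circle}
\|g\|^2_{H^s(\T)}\approx\sum_{n\in\mathbb Z}|n|^{2s}|\hat g(n)|^2\approx\|P[g]\|^2_{\cH^s(\D)},\qquad 0<s<1 .
\end{equation}
The space $\cH^s(\Gamma)$, recalled in Section~\ref{s:quasi}, is normed by the sum of the energies of the two harmonic extensions. Following Astala, $\Gamma$ is called $\delta$-regular if
\begin{equation}\label{regular}
\big|(\Gamma\cap D(z,R))+D(0,t)\big|\le CR^\delta t^{2-\delta}\qquad(z\in\C,\ 0<t\le R),
\end{equation}
and $h(\Gamma)$ is the infimum of such $\delta$. A chord-arc curve is the image of $\T$ under a bi-Lipschitz homeomorphism of the plane. Equivalently, the length of the shorter arc between two of its points is at most a constant times their distance \cite{Pom}.

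The following three results are Theorems 1.4, 1.5 and 5.4 of \cite{WZ}. The second is our main concern, but we prove all three.

\begin{theo}\label{A}
Let $\Gamma$ be a quasicircle and $\frac{h(\Gamma)-1}2<s<\frac{3-h(\Gamma)}2$. Every $f\in\cH^s(\Gamma)$ splits as $f=F_i|_\Gamma-F_e|_\Gamma$, with $F_{i,e}$ holomorphic in $\Omega_{i,e}$ and $\|F_{i,e}\|_{\cH^s(\Omega_{i,e})}\le C\|f\|_{\cH^s(\Gamma)}$.
\end{theo}

\begin{theo}\label{B}
If $\Gamma$ is a chord-arc curve and $0<s<1$, then $T$ is bounded on $H^s(\Gamma)$. Hence, by \eqref{plemelj}, so are the maps $f\mapsto F_{i,e}|_\Gamma$.
\end{theo}

\begin{theo}\label{C}
Let $\Omega$ be a complementary component of a chord-arc curve $\Gamma$, and suppose that its Riemann map satisfies $|\varphi'|\in A_2$ on $\T$. Then for $0\le s\le1$ the harmonic extension $f\mapsto P[f\circ\varphi]\circ\varphi^{-1}$ is an isomorphism from $H^s(\Gamma)$ onto $\cH^s(\Omega)$. The hypothesis holds on both sides of the polar graph of a positive Lipschitz function.
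\end{theo}

The spaces for $s=0,1$ are specified in Section~\ref{s:end}. Theorem~\ref{C} is the precise form of \cite[Theorem 1.6]{WZ}. Its hypothesis and its conclusion concern one component. The equality $\cH^s(\Gamma)=H^s(\Gamma)$ follows when both components satisfy the hypothesis, which is also how it is applied in \cite{WZ2}.

In \cite{WZ}, Theorem~\ref{A} rests on the weighted bounds of Coifman and Fefferman \cite{CoF} and on Astala's description of the $A_2$ powers of $\rho$. Theorem~\ref{B} rests on David's theorem, its transfer to $H^1(\Gamma)$, and complex interpolation. Theorem~\ref{C} combines weighted bounds for the Hilbert transform, Carleson measures, the Gundy--Wheeden theorem \cite{GW} and interpolation of Bergman spaces. The sequel \cite{WZ2} extends Theorem~\ref{C} to Besov spaces, by means of weighted Sobolev extension theory, the conjugation operator and Cauchy integrals. Barton, Mayboroda and Pacati \cite{BMP} derive estimates of this type, in far greater generality, from solvability of the $L^q$ Dirichlet problem.

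Our starting point is that the pairing $\int_\Gamma f\,dg$ does not depend on the parametrization. It therefore puts $H^s(\Gamma)$ and $H^{1-s}(\Gamma)$ in duality, as it does on the circle. The identity in the abstract then gives Theorem~\ref{B} at once. The same duality replaces the trace theorem in Theorem~\ref{C}. The other operators that arise for $0<s<1$ are dominated by positive kernels, and Schur's test suffices for them.

Several ingredients have a history.
\begin{itemize}
\item Positive smoothness has long been known to make singular integrals easier than they are on $L^2$; see Salaev \cite{Sal} for H\"older classes on regular curves and Lemari\'e \cite{Lem} for Besov spaces. Our argument needs no estimates for the regularity of the kernel.
\item On $\T$ our identity is the polarized formula of Douglas \cite{Dou}. Similar double integrals occur for hypersingular operators \cite{Ned} and in Connes's quantized calculus \cite{Con}.
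\item The splitting in Section~\ref{s:quasi} is that of \cite{Zin,WZ}. The bi-Lipschitz transfer from the circle is used in \cite{WZ,WZ2}.
\item A closing remark in \cite{WZ} suggests combining B\'ekoll\'e--Bonami weights \cite{BB} with interpolation. We estimate the Bergman kernel directly, in the manner of Forelli and Rudin \cite{FR}.
\item The use of Green's formula in Section~\ref{s:end} is modelled on the proofs of the Hunt--Muckenhoupt--Wheeden theorem by Treil--Volberg and Nazarov--Treil; see \cite{NT}.
\end{itemize}
Sections~\ref{s:quasi} and \ref{s:cauchy} are independent of each other, so a reader interested only in Theorem~\ref{B} may go straight to Section~\ref{s:cauchy}. We do not recover the finer dependence of $\|T\|$ on the Lipschitz constant found in \cite[Theorem 4.6]{WZ}.

\medskip
\noindent\textbf{Conventions:} The curve is positively oriented, $0\in\Omega_i$, and functions harmonic in $\Omega_e$ are harmonic at $\infty$. The norms above vanish on constants, and convergence in $H^s(\Gamma)$ includes convergence in $L^2(\Gamma)$. Area measure, and arc length on $\T$, are often omitted from integrals. The constants in $\lesssim$ and $\approx$ depend only on $\Gamma$ and the exponents.

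\section{The jump problem on quasidisks}\label{s:quasi}

We use Schur's test in the following form.

\begin{lemma}\label{schur}
Let $K$ be an integral operator with a symmetric nonnegative kernel. If positive functions $p,\omega$ satisfy $Kp\le Cp$ and $K(p/\omega)\le Cp/\omega$, then $K$ is bounded on $L^2(\omega)$ and on $L^2(1/\omega)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|K\phi|^2\le C(p/\omega)\,K(|\phi|^2\omega/p)$. By symmetry of the kernel,
\[
\int|K\phi|^2\omega\le C\int(Kp)\,|\phi|^2\omega/p\le C^2\int|\phi|^2\omega .
\]
The hypothesis is unchanged when $(p,\omega)$ is replaced by $(p/\omega,1/\omega)$.
\end{proof}

Let $\Gamma$ be a quasicircle, and let $\mathcal D$ be the space of $u\in W^{1,2}_{\rm loc}(\C)$ that are harmonic in $\Omega_i$ and in $\Omega_e$. We identify $u$ with its trace $f=u|_\Gamma$ and put
\[
\|f\|^2_{\cH^s(\Gamma)}=\|u\|^2_{\cH^s(\Omega_i)}+\|u\|^2_{\cH^s(\Omega_e)} .
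\]
Then $\cH^s(\Gamma)$ is the completion of $\mathcal D$ if $s\le1/2$, and the part of $\mathcal D$ where the norm is finite if $s>1/2$.

These are the spaces of \cite{WZ}. Indeed, traces of smooth functions are dense in $\mathcal D$ by Dirichlet's principle. For $s>1/2$, a finite norm implies H\"older continuity \cite{GM}. Conversely, a continuous function of finite energy off $\Gamma$ lies in $W^{1,2}_{\rm loc}$, as one sees by straightening $\Gamma$ quasiconformally.

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\alpha=|1-2s|$. The hypothesis says that $\alpha<2-h(\Gamma)$. Choose $\delta$ and $\varepsilon>0$ such that \eqref{regular} holds and $\alpha+\varepsilon<2-\delta$. In particular $\Gamma$ has zero area.

Let $K$ have kernel $|z-\zeta|^{-2}$ when $z,\zeta$ are on opposite sides of $\Gamma$, and $0$ otherwise. Let $0<\gamma<2-\delta$. Summing \eqref{regular} over the layers $\rho\approx2^{-j}R$ gives $\iint_{D(z,R)}\rho^{-\gamma}\lesssim R^{2-\gamma}$. The kernel vanishes for $|z-\zeta|<\rho(z)$, so a sum over dyadic annuli gives
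\[
K(\rho^{-\gamma})(z)\lesssim\sum_{j\ge0}(2^j\rho(z))^{-\gamma}\lesssim\rho(z)^{-\gamma}.
\]
Lemma~\ref{schur}, with $p=\rho^{-\varepsilon}$ and $\omega=\rho^\alpha$, shows that $K$ is bounded on $L^2(\rho^{1-2s})$.

For $u\in\mathcal D$, define on the whole plane
\[
F_i(z)=u(\infty)-\frac1\pi\iint_{\Omega_e}\frac{\bar\partial u(\zeta)}{\zeta-z},\qquad
F_e(z)=\frac1\pi\iint_{\Omega_i}\frac{\bar\partial u(\zeta)}{\zeta-z}.
\]
Here $\bar\partial u$ is in $L^2$ and is $O(|\zeta|^{-2})$ at infinity. Thus $F_{i,e}\in W^{1,2}_{\rm loc}$, with $\bar\partial F_i=\chi_{\Omega_e}\bar\partial u$ and $\bar\partial F_e=-\chi_{\Omega_i}\bar\partial u$. Liouville's theorem gives $u=F_i-F_e$, and it follows that $F_{i,e}\in\mathcal D$.

In $\Omega_{i,e}$ we have $|F_{i,e}'|\le K|\bar\partial u|$, which gives the stated bound. On the other side we use $F_i=u+F_e$ in $\Omega_e$ and $F_e=F_i-u$ in $\Omega_i$. The maps $u\mapsto F_{i,e}$ are therefore bounded for the norm of $\cH^s(\Gamma)$. When $s<1/2$ they extend by continuity to the completion, and holomorphy is preserved in the limit.
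\end{proof}

\section{The Cauchy integral on chord-arc curves}\label{s:cauchy}

Let $\Gamma=\Phi(\T)$, with $\Phi$ a sense-preserving bi-Lipschitz homeomorphism of the plane, and let $0<s<1$. For $f$ on $\Gamma$, write $\hat f(n)$ for the Fourier coefficients of $f\circ\Phi$. The Douglas norm is bi-Lipschitz invariant, so \eqref{circle} gives
\[
\|f\|^2_{H^s(\Gamma)}\approx\sum|n|^{2s}|\hat f(n)|^2 .
\]
Call $f$ \emph{elementary} if $f\circ\Phi$ is a trigonometric polynomial. Elementary functions are Lipschitz and dense in $H^s(\Gamma)$. The space $H^1(\Gamma)$ of absolutely continuous functions with derivative in $L^2(\Gamma)$ contains them and embeds continuously in $H^s(\Gamma)$.

\begin{lemma}\label{dual}
If $f\in L^2(\Gamma)$ and $|\int_\Gamma f\,dg|\le M\|g\|_{H^{1-s}(\Gamma)}$ for all elementary $g$, then $\|f\|_{H^s(\Gamma)}\lesssim M$.
\end{lemma}

\begin{proof}
We have $\int_\Gamma f\,dg=-2\pi i\sum n\hat f(n)\hat g(-n)$. Take $\hat g(-n)=n|n|^{2s-2}\overline{\hat f(n)}$ for $0<|n|\le N$, and all other coefficients zero. Then $S=\sum_{|n|\le N}|n|^{2s}|\hat f(n)|^2$ satisfies $S\lesssim MS^{1/2}$. Let $N\to\infty$.
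\end{proof}

\begin{prop}\label{douglas}
If $f\in H^s(\Gamma)$ and $g\in H^1(\Gamma)$, then $Tf\in L^2(\Gamma)$ and
\begin{equation}\label{identity}
\int_\Gamma Tf\,dg=\frac1{4\pi i}\iint_{\Gamma\times\Gamma}\frac{(f(\zeta)-f(z))(g(\zeta)-g(z))}{(\zeta-z)^2}\,d\zeta\,dz .
\end{equation}
The right side has modulus at most $\frac1{4\pi}\|f\|_{H^s(\Gamma)}\|g\|_{H^{1-s}(\Gamma)}$.
\end{prop}

\begin{proof}
The last assertion is the Cauchy--Schwarz inequality, because the exponents $1+2s$ and $1+2(1-s)$ add up to $4$. Next, $T1=1/2$ almost everywhere, so
\[
Tf(z)=\frac{f(z)}2+\frac1{2\pi i}\int_\Gamma\frac{f(\zeta)-f(z)}{\zeta-z}\,d\zeta .
\]
Since $\int_\Gamma|\zeta-z|^{2s-1}d\sigma(\zeta)$ is bounded on $\Gamma$, Cauchy--Schwarz shows that this integral converges absolutely almost everywhere, and that $\|Tf\|_{L^2}\lesssim\|f\|_{L^2}+\|f\|_{H^s}$. Both sides of \eqref{identity} are thus continuous on $H^s(\Gamma)\times H^1(\Gamma)$.

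Laurent polynomials are dense in $L^2(\Gamma)$. Indeed, if $\int_\Gamma\psi z^k\,dz=0$ for all $k\in\mathbb Z$, the Cauchy integral of $\psi$ vanishes on both sides of $\Gamma$, and $\psi=0$ by \eqref{plemelj}. Given $g\in H^1(\Gamma)$, approximate $dg/dz$ in $L^2$ by Laurent polynomials. Their residues tend to $\frac1{2\pi i}\int_\Gamma dg=0$, so we may discard the terms in $1/z$ and integrate. Hence Laurent polynomials are dense in $H^1(\Gamma)$, and so in $H^s(\Gamma)$.

It remains to take $f=z^m$ and $g=z^n$. By \eqref{plemelj}, $Tf=f/2$ if $m\ge0$ and $Tf=-f/2$ if $m<0$. Both integrands in \eqref{identity} are now Laurent polynomials, so only their residues matter. By homogeneity both sides vanish unless $n=-m\ne0$. In that case put $k=|m|$. The left side equals $-\pi ik$. The integrand on the right is
\[
-(z\zeta)^{-k}\big(\zeta^{k-1}+\zeta^{k-2}z+\dots+z^{k-1}\big)^2,
\]
in which $(z\zeta)^{-1}$ has coefficient $-k$. The right side is therefore $-k(2\pi i)^2/(4\pi i)=-\pi ik$.
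\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Proposition~\ref{douglas}, Lemma~\ref{dual} applies to $Tf$ with $M=\|f\|_{H^s(\Gamma)}/4\pi$.
\end{proof}

\section{The two norms compared}\label{s:compare}

It is enough to prove Theorem~\ref{C} for $\Omega=\Omega_i$. Indeed, $z\mapsto1/z$ sends $\Omega_e$ to a bounded chord-arc domain, with Riemann map $1/\varphi(1/z)$. The inversion is bi-Lipschitz near $\Gamma$. It therefore preserves the $A_2$ condition and, up to constants, the boundary norms and the energy in a collar of $\Gamma$. For harmonic functions, the maximum principle bounds the rest of the energy by that in the collar.

\subsection{The weight}

Put $w=|\varphi'|$ on $\T$ and $\tau(z)=1-|z|$. We use three classical facts \cite{Pom}:
\begin{itemize}
\item $\varphi$ is absolutely continuous on $\T$, with $w>0$ almost everywhere (F.~and M.~Riesz);
\item $\log|\varphi'|=P[\log w]$, that is, chord-arc domains are Smirnov domains (Lavrentiev);
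\item $\rho\circ\varphi\approx\tau|\varphi'|$ (Koebe).
\end{itemize}
Write $v=1/w$ and $w(I)=\int_Iw$. The $A_2$ condition is that $w(I)v(I)\le A_0|I|^2$ for all arcs $I$. It enters only through the next lemma, which is its well-known conformally invariant form.

\begin{lemma}\label{invariant}
There is a constant $A$ such that $|\varphi'|^{\pm1}\le P[w^{\pm1}]\le A|\varphi'|^{\pm1}$ in $\D$.
\end{lemma}

\begin{proof}
The lower bounds are Jensen's inequality. Given them, it suffices to show that $P[w]P[v]\lesssim1$. Fix $z$. Let $I_k$, $0\le k\le N$, be the arcs of length $2\pi2^{-k}$ centred at a point of $\T$ nearest to $z$, where $2^{-N}\approx\tau(z)$. For $E=I_k\setminus I_{k+1}$,
\[
\tfrac14|I_k|^2=|E|^2\le w(I_k)v(E)\le A_0|I_k|^2v(E)/v(I_k),
\]
so $v(I_{k+1})\le(1-\frac1{4A_0})v(I_k)$. The usual bound for the Poisson kernel now gives
\[
P[w](z)\lesssim|I_N|\sum_{k\le N}\frac{w(I_k)}{|I_k|^2}\lesssim|I_N|\sum_{k\le N}\frac1{v(I_k)}\lesssim\frac{|I_N|}{v(I_N)} .
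\]
The same holds with $w$ and $v$ exchanged, and $|I_N|^2\le w(I_N)v(I_N)$.
\end{proof}

If $\Gamma$ is a Lipschitz polar graph about $0=\varphi(0)$, then $\Omega$ is starlike and $|\arg(z\varphi'/\varphi)|\le\theta_0<\pi/2$. The real parts of $(z\varphi'/\varphi)^{\pm1}$ are then positive harmonic functions comparable to $|\varphi'|^{\pm1}$. Hence $P[w]P[v]\lesssim1$, and $w\in A_2$. Inversion preserves Lipschitz polar graphs, so this proves the last assertion of Theorem~\ref{C}.

For $0<s<1$, set
\[
\omega_s=(\rho\circ\varphi)^{1-2s},\qquad K\phi(z)=\iint_\D\frac{\phi(\zeta)}{|1-z\bar\zeta|^2}.
\]
Note that $\omega_{1-s}=1/\omega_s$. We shall twice use the inequality
\begin{equation}\label{two}
|1-a|\le2|1-ta|\qquad(|a|\le1,\ 0\le t\le1).
\end{equation}

\begin{lemma}\label{bergman}
The operator $K$ is bounded on $L^2(\D,\omega_s)$.
\end{lemma}

\begin{proof}
Let $V=P[v]$, so that $\rho\circ\varphi\approx\tau/V$ by Lemma~\ref{invariant}. We claim that
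\begin{equation}\label{test}
K(V^\beta\tau^{-\gamma})\lesssim V^\beta\tau^{-\gamma}\qquad(0\le\beta<\gamma<1).
\end{equation}
By Jensen's inequality,
\[
\frac1{2\pi}\int_\T\frac{V(rx)^\beta}{|1-rz\bar x|^2}\,|dx|\le\frac{V(r^2z)^\beta}{1-r^2|z|^2}.
\]
Put $t=1-r$. Then $1-r^2|z|^2\approx t+\tau(z)$. Comparing Poisson kernels by means of \eqref{two} gives $V(r^2z)\lesssim V(z)(t+\tau(z))/\tau(z)$. Integrating in $r$, we get
\[
K(V^\beta\tau^{-\gamma})\lesssim V^\beta\tau^{-\beta}\int_0^\infty t^{-\gamma}(t+\tau)^{\beta-1}dt\lesssim V^\beta\tau^{-\gamma},
\]
which is \eqref{test}. Now let $\alpha=|1-2s|$ and $\varepsilon=(1-\alpha)/2$. Apply Lemma~\ref{schur} with $p=\tau^{-\varepsilon}$ and $\omega=(\tau/V)^\alpha$. Its two hypotheses are the cases $(\beta,\gamma)=(0,\varepsilon)$ and $(\alpha,\alpha+\varepsilon)$ of \eqref{test}.
\end{proof}

\subsection{The range \texorpdfstring{$0<s<1$}{0<s<1}}

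By conformal invariance, $\|u\|_{\cH^s(\Omega)}=\|\nabla(u\circ\varphi)\|_{L^2(\omega_s)}$ for every locally Lipschitz $u$. If $f$ is elementary, $P[f\circ\Phi]\circ\Phi^{-1}$ is a Lipschitz extension of $f$ to $\overline\Omega$. Let $G_f$ be its composition with $\varphi$. Then $G_f\in C(\overline\D)\cap W^{1,2}(\D)$, and $G_f=f\circ\varphi$ on $\T$. By \eqref{circle} and bi-Lipschitz invariance,
\begin{equation}\label{ext}
\|\nabla G_f\|_{L^2(\omega_s)}\approx\|f\|_{H^s(\Gamma)},\qquad0<s<1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{C} for $0<s<1$]
Let $f$ be elementary and $U=P[f\circ\varphi]$. Stokes's formula gives
\[
\partial U(z)=-\frac1{2\pi i}\int_\T\frac{G_f(\zeta)\,d\bar\zeta}{(1-z\bar\zeta)^2}=\frac1\pi\iint_\D\frac{\partial G_f(\zeta)}{(1-z\bar\zeta)^2},
\]
and there is a conjugate formula for $\bar\partial U$. Hence $|\nabla U|\lesssim K|\nabla G_f|$. Lemma~\ref{bergman} and \eqref{ext} yield
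\[
\|U\circ\varphi^{-1}\|_{\cH^s(\Omega)}\lesssim\|f\|_{H^s(\Gamma)} .
\]
This extends to all $f\in H^s(\Gamma)$ by density and Fatou's lemma, because $\|f\circ\varphi\|_{L^1(\T)}\le v(\T)^{1/2}\|f\|_{L^2(\Gamma)}$.

Conversely, let $u\in\cH^s(\Omega)$, $U=u\circ\varphi$ and $U_r(z)=U(rz)$. The kernel of $K$ is at least $1/4$, so Lemma~\ref{bergman} forces $\nabla U\in L^1(\D)$. Integrating along radii, we see that $U_r$ converges on $\T$, almost everywhere and in $L^1$, to a function $f\circ\varphi$. Thus $U=P[f\circ\varphi]$.

The Bergman reproducing formula for $\partial U$ and $\partial\bar U$, together with \eqref{two}, gives $|\nabla U_r|\lesssim K|\nabla U|$. Hence $\|\nabla U_r\|_{L^2(\omega_s)}\lesssim\|u\|_{\cH^s(\Omega)}$ uniformly in $r$. Put $f_r=U_r\circ\varphi^{-1}$ on $\Gamma$. For elementary $g$, Stokes's formula and \eqref{ext} give
\begin{align*}
\Big|\int_\Gamma f_r\,dg\Big|=\Big|\iint_\D dU_r\wedge dG_g\Big|
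&\le\|\nabla U_r\|_{L^2(\omega_s)}\|\nabla G_g\|_{L^2(\omega_{1-s})}\\
&\lesssim\|u\|_{\cH^s(\Omega)}\|g\|_{H^{1-s}(\Gamma)} .
\end{align*}
Lemma~\ref{dual} bounds $\|f_r\|_{H^s(\Gamma)}$, and Fatou's lemma gives $\|f\|_{H^s(\Gamma)}\lesssim\|u\|_{\cH^s(\Omega)}$. Finally, a function with finite Douglas norm belongs to $L^2(\Gamma)$.
\end{proof}

\subsection{The endpoints}\label{s:end}

As in \cite{WZ}, $H^0(\Gamma)$ is $L^2(\Gamma)$, here normed modulo constants, and $\|f\|_{H^1(\Gamma)}=\|df/d\sigma\|_{L^2}$. The space $\cH^0(\Omega)$ is defined by the energy with $s=0$, and
\[
\|u\|^2_{\cH^1(\Omega)}=\sup_r\int_{\varphi(r\T)}|\nabla u|^2\,d\sigma .
\]
Both endpoints follow from one weighted Littlewood--Paley inequality, which we prove directly.

\begin{lemma}\label{LP}
Let $W$ be $|\varphi'|$ or $1/|\varphi'|$, and let $U$ be harmonic in $\D$ with $U(0)=0$. Then
\[
\iint_\D|\nabla U|^2\,W\log\frac1{|z|}\approx\sup_{r<1}\int_\T|U_r|^2W_r .
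\]
The two sides are finite if and only if $U=P[g]$ with $g\in L^2(\T,W)$, and they are then comparable to $\int_\T|g|^2W$.
\end{lemma}

\begin{proof}
Let $V=P[1/W]$, so that $1\le VW\le A$ by Lemma~\ref{invariant}. We first replace $U,V,W$ by their dilates $U_r,V_r,W_r$, without changing notation, so that all are smooth on $\overline\D$. For smooth positive $Q$,
\begin{equation}\label{lap}
\Delta\frac{|U|^2}Q=\frac2Q\Big|\nabla U-U\frac{\nabla Q}Q\Big|^2-\frac{|U|^2}{Q^2}\Delta Q .
\end{equation}
Put $X=\nabla V/V$, $R=1/(VW^2)$ and $Q=2V-R$. Then $V/A^2\le R\le V\le Q\le2V$. Since $\log W$ is harmonic, $\Delta\log R=|X|^2$, and so $-\Delta Q=\Delta R\ge R|X|^2$. Using \eqref{lap} for both $V$ and $Q$, we find that $\Psi=|U|^2/V+|U|^2/Q$ satisfies
\[
\Delta\Psi\ge\frac2V|\nabla U-UX|^2+\frac{|UX|^2}{4A^2V}\gtrsim|\nabla U|^2W,\qquad0\le\Psi\le2|U|^2W .
\]
Green's formula therefore gives
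\begin{equation}\label{upper}
\iint_\D|\nabla U|^2\,W\log\frac1{|z|}\lesssim\int_\T|U|^2W .
\end{equation}
This step did not use $U(0)=0$.

For the reverse inequality let $Y=P[UW]$. Since $U(0)=0$, Green's formula gives
\[
\int_\T|U|^2W=2\iint_\D\nabla U\cdot\nabla\overline Y\,\log\frac1{|z|}.
\]
Apply Cauchy--Schwarz, and then \eqref{upper} to $Y$ with the weight $1/W$. As $|Y|^2/W=|U|^2W$ on $\T$, we obtain the reverse of \eqref{upper}. Undoing the dilation, the left side of \eqref{upper} is $\iint_{|z|<r}|\nabla U|^2W\log(r/|z|)$. Monotone convergence proves the first assertion.

If $U=P[g]$, Cauchy--Schwarz gives $|U|^2W\le A\,P[|g|^2W]$, so the supremum is at most $A\int_\T|g|^2W$. Conversely, suppose the supremum is finite. We have $|U_r|\le(|U_r|^2W_r)^{1/2}V_r^{1/2}$, and $V_r$ converges in $L^1(\T)$. Hence the $U_r$ are uniformly integrable on $\T$, and $U=P[g]$ for some $g\in L^1(\T)$. Fatou's lemma bounds $\int_\T|g|^2W$ by the supremum.
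\end{proof}

\begin{proof}[Proof of Theorem~\ref{C} for $s=0,1$]
Let $U=u\circ\varphi$. The functions $|\nabla U|^2|\varphi'|^{\pm1}$ are subharmonic, so their circular means increase with the radius.

For $s=0$, this lets us replace $\tau$ by $\log(1/|z|)$ in $\|u\|^2_{\cH^0(\Omega)}\approx\iint_\D|\nabla U|^2|\varphi'|\tau$. By Lemma~\ref{LP} with $W=|\varphi'|$, the norm is finite exactly when $u$ is the harmonic extension of some $f\in L^2(\Gamma)$, and it is then comparable to $\|f-U(0)\|_{L^2(\Gamma)}$. This is comparable to $\|f\|_{H^0(\Gamma)}$, because $f\mapsto U(0)$ is bounded on $L^2(\Gamma)$ and fixes constants.

For $s=1$, take $W=1/|\varphi'|$. Monotonicity of the means gives
\[
\|u\|^2_{\cH^1(\Omega)}=\sup_{r<1}\int_\T\big(|\partial_\theta U|^2+|r\partial_rU|^2\big)(rx)\,W(rx)\,|dx| .
\]
The harmonic functions $\partial_\theta U$ and $r\partial_rU$ vanish at $0$ and have gradients of equal length. By Lemma~\ref{LP} their contributions are comparable. The same lemma shows that the norm is finite exactly when $U=P[g]$ with $g$ absolutely continuous and $g'\in L^2(\T,1/w)$. Its square is then comparable to $\int_\T|g'|^2/w=\|g\circ\varphi^{-1}\|^2_{H^1(\Gamma)}$.
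\end{proof}

\end{document}
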